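\documentclass{article}
\usepackage{enumerate,amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MT}{\rho_{MT}}
\DeclareMathOperator*{\esslim}{ess\,lim}

\begin{document}

\title{\Large Sharp stability of measure-transmission solutions\\ for cell differentiation models with proliferation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In [Jamr\'oz 2014], solutions of a model of discrete and continuous cell differentiation were shown to be Lipschitz stable in the measure-transmission metric when the growth rate $p$ vanishes. The case of general $p$ was left open. We prove stability for general $p$. We also drop the product structure of the coefficients and require them to be only measurable in the maturity variable. Moreover, we determine how fast the stability constant can grow in time. The growth is doubly exponential in general, and its logarithm is quadratic for saturating feedback. For $p=0$ we find the optimal exponential rate, and we obtain a bound uniform in time when the transition rates are positive. Examples show that these orders of growth are attained.
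\end{abstract}

\section{Introduction}
\label{Sec_intro}

A maturing cell may rest for some time in a discrete state, such as that of a stem cell, and then run through a continuum of intermediate states to the next discrete one. On the way cells divide and die, and all these processes respond to the number of mature cells. A model of this kind with two discrete states was studied by Doumic, Marciniak-Czochra, Perthame and Zubelli \cite{Doumic}. Gwiazda, Jamr\'oz and Marciniak-Czochra \cite{GJM} allowed discrete states $x_0<x_1<\dots<x_N$, $N\ge1$, and described the population by a measure $\mu(t)$ on $[x_0,x_N]$. We consider their system with general coefficients:
\begin{align}
\partial_t\mu(t)+\partial_x\big(g(v(t),x)\one_{x\ne x_i}(x)\mu(t)\big)&=p(v(t),x)\mu(t),\label{eq_1}\\
\Big(g(v(t),\cdot)\frac{D\mu(t)}{D\mathcal L^1}\Big)(x_i^+)&=c_i(v(t))\,\mu(t)(\{x_i\}),\qquad i=0,\dots,N,\label{eq_2}\\
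\mu(0)&=\mu_0.\label{eq_3}
\end{align}
Here $v(t):=\mu(t)(\{x_N\})$ is the number of mature cells, $\one_{x\ne x_i}$ is the indicator of $\bigcup_{i=1}^N(x_{i-1},x_i)$, and $D\mu/D\mathcal L^1$ is the Lebesgue density of $\mu$.

Existence and uniqueness were obtained in \cite{GJM} for $g=g_1(v)$ and $p=p_1(v)p_2(x)$ with $p_2$ piecewise Lipschitz. The usual tool for the stability of structured population models is the flat metric \cite{GLM}. Jamr\'oz \cite{J} observed that solutions of \eqref{eq_1}--\eqref{eq_3} do not depend continuously on $\mu_0$ in that metric. He introduced the measure-transmission metric $\MT$ and proved, for $g=g_1(v)$ and $p\equiv0$, an estimate of the form
\begin{equation}
\label{eq_old}
\MT(\mu_1(t),\mu_2(t))\le e^{C(1+t)}\MT(\mu_1(0),\mu_2(0)),
\end{equation}
where $C$ depends on the coefficients and on the initial masses. He stated the case of general $p$ as an open problem, and we know of no later solution. Continuous dependence has been established for transport of measures with sticking boundaries \cite{EHM} and on networks \cite{CDT}, but those models do not include the transmission conditions \eqref{eq_2}.

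The next example shows that \eqref{eq_old} itself does not survive the introduction of proliferation.

\begin{example}[No exponential bound]
\label{Ex_intro}
Let $N=1$, $x_0=0$, $x_1=1$, $g\equiv1$, $c_0(v)=\min(|v|,1)$ and $p=\one_{\{0\}}$. Then $e^t\delta_0$ is a solution. If a mass $\varepsilon$ is moved from $x_0$ to $x_1$ at time $0$, then $v(t)=\varepsilon u(t)+o(\varepsilon)$, where
\[
u=1\ \text{ on }[0,1],\qquad \dot u(t)=e^{t-1}u(t-1)\ \text{ for }t>1.
\]
The function $u$ grows at least like $\exp(t^2/2-O(t\log t))$; see Example \ref{Ex_delay}.
\end{example}

Our aim is to prove stability for arbitrary $p$ and to find the right replacement for the factor in \eqref{eq_old}. We assume neither a product structure of $g$ and $p$ nor any continuity in $x$. In particular we admit the velocity $g(v,x)=2(1-a(x)/(1+kv))b(x)$ of \cite{Doumic}, which cannot be made independent of $v$ by the change of time used in \cite{GJM,J}.

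Section \ref{Sec_metric} recalls the metric and relates it to couplings. Section \ref{Sec_frame} contains the assumptions and the main theorems. Stability and existence are proved in Section \ref{Sec_proof}, and optimality in Section \ref{Sec_opt}. Two Gronwall-type inequalities are deferred to the Appendix.

\section{Measure-transmission metric and couplings}
\label{Sec_metric}

Let $\mathcal M$ be the set of finite nonnegative Borel measures on $[x_0,x_N]$, and let $TV(\mu)$ be the mass of $\mu\in\mathcal M$. Put $I_0:=\{x_0\}$ and $I_i:=(x_{i-1},x_i]$ for $1\le i\le N$.

\begin{definition}[Measure-transmission metric, \cite{J}]
Let $B_{MT}$ consist of the functions $\psi$ with $|\psi|\le1$ which are $1$-Lipschitz on each $I_i$. We set
\[
\MT(\mu_1,\mu_2):=\sup_{\psi\in B_{MT}}\int\psi\,d(\mu_1-\mu_2).
\]
\end{definition}

If $\psi$ is required to be $1$-Lipschitz on all of $[x_0,x_N]$, one gets the flat metric $\rho_F\le\MT$. Measures which are close in $\MT$ can be matched inside the sets $I_i$, up to a small remainder.

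\begin{proposition}
\label{Prop_coupling}
For $\mu_1,\mu_2\in\mathcal M$ there is a measure $\pi\ge0$ on $\bigcup_iI_i\times I_i$, with marginals $\pi_j\le\mu_j$, such that
\[
\sum_{j=1}^2TV(\mu_j-\pi_j)\le\MT(\mu_1,\mu_2),\qquad
\int|y_1-y_2|\,d\pi\le\max(1,x_N-x_0)\,\MT(\mu_1,\mu_2).
\]
\end{proposition}

\begin{proof}
We use the monotone coupling on each $I_i$. For $x\in I_i$ and $0<z<\mu_j(I_i)$ let
\[
U_j(x):=\mu_j([x,x_i]),\qquad y_j(z):=\max\{x\in I_i:U_j(x)\ge z\}.
\]
Then $y_j(z)\ge x$ if and only if $U_j(x)\ge z$, so $y_j$ maps the Lebesgue measure to $\mu_j|_{I_i}$. On $I_i\times I_i$ let $\pi$ be the image under $(y_1,y_2)$ of the Lebesgue measure on $(0,\min_j\mu_j(I_i))$.

The unmatched mass equals $\sum_i|\mu_1(I_i)-\mu_2(I_i)|$. A test function equal to $\pm1$ on each $I_i$ gives the first inequality. By the Fubini theorem,
\[
\int|y_1-y_2|\,d\pi\le\sum_{i=1}^N\int_{I_i}|U_1-U_2|\,dx=\int\psi\,d(\mu_1-\mu_2),
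\]
where $\psi(x_0)=0$ and $\psi(y)=\int_{x_{i-1}}^y\operatorname{sgn}(U_1-U_2)\,dx$ on $I_i$, $i\ge1$. Finally, $\psi/\max(1,x_N-x_0)\in B_{MT}$.
\end{proof}

\section{Framework of cell differentiation and main results}
\label{Sec_frame}

For $\theta\in[0,1]$ and $v,w\ge0$ put
\[
d_\theta(v,w):=\frac{|v-w|}{(1+\max(v,w))^\theta}.
\]

\begin{assumptions}
\label{Ass}\
\begin{enumerate}[(i)]
\item The functions $g,p:[0,\infty)\times[x_0,x_N]\to\R$ and $c_i:[0,\infty)\to[0,\infty)$ are bounded and Borel, and $c_N=0$.
\item For every $R>0$ the infimum of $g$ over $[0,R]\times[x_0,x_N]$ is positive.
\item There are $\theta\in[0,1]$ and $L>0$ such that $|f(v)-f(w)|\le L\,d_\theta(v,w)$ whenever $f$ is one of the functions $g(\cdot,x)$, $p(\cdot,x)$, $c_i$.
\end{enumerate}
\end{assumptions}

For $\theta=0$, condition (iii) is Lipschitz continuity in $v$. This is the weakest case, and it contains the assumptions of \cite{GJM,J}. Larger values of $\theta$ describe saturating feedback. A bounded Lipschitz function with $|f'(v)|\le C(1+v)^{-\theta}$ satisfies (iii): for $v<w$, either $1+w\le2(1+v)$ and we integrate $f'$, or $d_\theta(v,w)\ge1/2$. In particular, Lipschitz functions of the signal $1/(1+kv)$ used in \cite{Doumic} satisfy (iii) with $\theta=1$.

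We use the notion of solution from \cite{GJM,J}, with $g(v,x)$ in place of $g_1(v)$. Write $m_i(t):=\mu(t)(\{x_i\})$.

\begin{definition}
\label{Def_sol}
Let $\rho$ be $\rho_F$ or $\MT$. A \emph{$\rho$-measure-transmission solution} of \eqref{eq_1}--\eqref{eq_3} is a curve $\mu\in C([0,\infty),(\mathcal M,\rho))$ such that $v=m_N$ is right-continuous and locally of bounded variation, and:
\begin{enumerate}[i)]
\item for all $\phi\in C_c^\infty([0,\infty)\times\R)$,
\[
\int_0^\infty\!\!\int\big(\partial_t\phi+g(v(t),x)\one_{x\ne x_i}\partial_x\phi+p(v(t),x)\phi\big)\,d\mu(t)\,dt+\int\phi(0,\cdot)\,d\mu_0=0;
\]
\item for each $i<N$ and $t^*>0$ there is $\varepsilon>0$ such that all $\mu(t)$, $t>t^*$, are absolutely continuous on $(x_i,x_i+\varepsilon)$, and
\[
\esslim_{x\to x_i^+}\,g(v(t),x)\frac{D\mu(t)}{D\mathcal L^1}(x)=c_i(v(t))m_i(t)\qquad\text{for a.e. }t>0;
\]
\item each $m_i$ is continuous at $t=0$.
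\end{enumerate}
\end{definition}

Two numbers govern our estimates:
\[
P:=\max(0,\sup p),\qquad \tau:=\int_{x_{N-1}}^{x_N}\frac{dx}{\sup_vg(v,x)}.
\]
The first is the maximal growth rate. The second is a lower bound for the time needed to travel from $x_{N-1}$ to $x_N$.

\begin{theorem}[Existence and uniqueness]
\label{Thm_exist}
Under Assumptions \ref{Ass}, each $\mu_0\in\mathcal M$ gives rise to exactly one $\rho_F$-measure-transmission solution. It is locally Lipschitz in time with respect to $\MT$, so it is also the unique $\MT$-measure-transmission solution. Moreover, $TV(\mu(t))\le e^{Pt}TV(\mu_0)$.
\end{theorem}

To state the main result, consider two solutions $\mu_1,\mu_2$ and put $v_j(t):=\mu_j(t)(\{x_N\})$. Let
\begin{itemize}
\item $M\ge1$ be an upper bound for $TV(\mu_1(0))$ and $TV(\mu_2(0))$;
\item $T>0$ be arbitrary, and $\underline g>0$ be a lower bound for $g(v_j(t),x)$, $0\le t\le T$, for instance the infimum of $g$ over $[0,Me^{PT}]\times[x_0,x_N]$;
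\item $C$ denote constants which depend only on the points $x_i$ and on $\sup g$, $\sup|p|$, $\max_i\sup c_i$, $L$, $\theta$, $P$, $\underline g$;
\item $C'$ denote constants which may also depend on $M$ and on the numbers $L_c$, $\underline c$ below.
\end{itemize}
The constants depend on $T$ only through $\underline g$. Hence, if $\inf g>0$ or $P=0$, the following estimates hold for all $t\ge0$ with fixed constants.

\begin{theorem}[Stability]
\label{Thm_main}
Under Assumptions \ref{Ass},
\begin{equation}
\label{eq_main}
\MT(\mu_1(t),\mu_2(t))\le\Lambda(t)\,\MT(\mu_1(0),\mu_2(0)),\qquad0\le t<T,
\end{equation}
where $\Lambda$ can be chosen as follows.
\begin{enumerate}[(a)]
\item If $P>0$ and $\theta<1$, then $\Lambda(t)=\exp\big(C(Me^{Pt})^{1-\theta}\big)$.
\item If $P>0$ and $\theta=1$, then $\displaystyle\Lambda(t)=\exp\Big(\frac{Pt^2}{2\tau}-\frac{t\log(1+t)}{\tau}+C'(1+t)\Big)$.
\item If $P=0$, then $\Lambda(t)=\exp(CM(1+t))$.
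\item If $p\equiv0$ and $L_c>0$ is a Lipschitz constant of all $c_i$, then $\Lambda(t)=C'e^{\lambda t}$, where $\lambda>0$ solves $\lambda e^{\lambda\tau}=ML_c$.
\item If $p\equiv0$ and $c_0,\dots,c_{N-1}\ge\underline c>0$ on $[0,M]$, then $\Lambda(t)=1+C'e^{-t/C'}$.
\end{enumerate}
\end{theorem}

Parts (a), with $\theta=0$, and (c) solve the problem left open in \cite{J}. Parts (d) and (e) sharpen the theorem of \cite{J} in its own setting. For nonconstant $g_1$, the exponential rate obtained there is of order $M\log M$ for large $M$, whereas $\lambda\sim\tau^{-1}\log M$.

For fixed coefficients, let $\Lambda_*(t,M)$ be the least number for which \eqref{eq_main} holds at time $t$ for all initial data of mass at most $M$.

\begin{theorem}[Optimality]
\label{Thm_opt}
In each of the cases (a)--(d) of Theorem \ref{Thm_main}, and for all admissible values of $P,\theta$ in (a), of $P,\tau$ in (b) and of $L_c,\tau$ in (d), there are coefficients for which, respectively,
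\begin{enumerate}[(a)]
\item $\log\Lambda_*(t,M)\ge c\,(Me^{Pt})^{1-\theta}$ for all $M\ge2$ and $t\ge t_*$, with some $c,t_*>0$;
\item $\log\Lambda_*(t,M)=\frac{Pt^2}{2\tau}-\frac{t\log t}{\tau}+O(t)$ as $t\to\infty$, for each $M\ge1$;
\item $\Lambda_*(t,M)\ge e^{\lfloor M\rfloor t}$;
\item $\Lambda_*(t,M)\ge\frac12e^{\lambda(t-\tau)}$.
\end{enumerate}
These coefficients satisfy the assumptions of \cite{J}, with $N=1$ and $g$ constant. In case (e) one always has $\Lambda_*\ge1$.
\end{theorem}

We make no attempt to optimize the constants $C$ and $C'$.

\section{Proof of the stability theorem}
\label{Sec_proof}

From \cite{J} we take the idea of superposing branching characteristics, and the division of the argument into a nonlinear and a linear estimate. Instead of iterating a short-time bound, we compare two solutions along whole trajectories. The steps are as follows.
\begin{enumerate}
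\item We compare characteristics, using the bounded variation of $v$ in place of regularity in $x$.
\item We represent solutions by random trajectories driven by a Poisson process.
\item We couple two solutions by using the same Poisson process for both.
\item We derive an integral inequality with delay $\tau$ for the distance between $v_1$ and $v_2$ (Nonlinear Estimate).
\item We bound $\MT(\mu_1(t),\mu_2(t))$ in terms of that distance (Linear Estimate).
\item We solve the integral inequality in each of the cases (a)--(e).
\end{enumerate}

\subsection{Characteristics}

Fix $T>0$. A \emph{signal} is a right-continuous function $v:\R\to[0,\infty)$ of bounded variation which is constant on $(-\infty,0]$ and on $[T,\infty)$. Extend $g(v,\cdot)$ to $\R$ by its values at $x_0$ and $x_N$, and extend $p(v,\cdot)$ by zero. The number $\underline g>0$ is a lower bound for $g$ along the signals under consideration. A \emph{free characteristic} of $v$ is a Lipschitz function $Y:\R\to\R$ with $\dot Y=g(v(t),Y)$ a.e. It ignores the discrete states.

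A free characteristic passes through every point $(r,y)$. To see this, note that the inverse function $\sigma=Y^{-1}$ has to solve
\[
\sigma(x)=r+\int_y^x\frac{dz}{g(v(\sigma(z)),z)}.
\]
For a step function $v$ this equation is solved by quadrature. In general, take step functions $v^n$, with values in the range of $v$, which converge uniformly to $v$. The corresponding $\sigma^n$ are uniformly bi-Lipschitz, so a subsequence converges locally uniformly to a strictly increasing $\sigma$. Since $v$ is continuous at $\sigma(z)$ for all but countably many $z$, we can pass to the limit.

For two signals $v_1,v_2$ define
\[
E(t):=\int_0^td_\theta(v_1(s),v_2(s))\,ds,\qquad\omega(v):=\int_0^v(1+z)^{-\theta}dz,
\]
and let $\beta$ be the variation measure of $\omega\circ v_1$. Since $d_\theta(v,w)\le|\omega(v)-\omega(w)|$, we have $d_\theta(v_1(r),v_1(s))\le\beta((r,s])$ for $r<s$.

The next lemma is a quantitative instance of a known principle: bounded variation transversal to the flow can replace Lipschitz continuity of a vector field, see \cite{Bressan,BS}.

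\begin{lemma}
\label{Lem_H}
Let $Y_j$ be a free characteristic of $v_j$ and let $D:=|Y_1-Y_2|$. For $f=1$ or $f=p$ put $q:=f/g$ and $H(s):=\int_{Y_2(s)}^{Y_1(s)}q(v_1(s),z)\,dz$. Then for $0\le r<t$
\[
\Big|H(t^-)-H(r)-\int_r^t\big[f(v_1,Y_1)-f(v_2,Y_2)\big]ds\Big|\le C\Big(E(t)-E(r)+\int_{(r,t)}D\,d\beta\Big).
\]
\end{lemma}

\begin{proof}
For values $v,w$ of the signals we have $|q(v,z)-q(w,z)|\le Cd_\theta(v,w)$. Take a partition $r=s_0<\dots<s_n=t$ of mesh $h$, and put $H_k(s):=\int_{Y_2(s)}^{Y_1(s)}q(v_1(s_k),z)\,dz$. By a change of variables,
\[
H_k(s_{k+1})-H_k(s_k)=\int_{s_k}^{s_{k+1}}\big[q(v_1(s_k),Y_1)\dot Y_1-q(v_1(s_k),Y_2)\dot Y_2\big]ds.
\]
Replace $v_1(s_k)$ by $v_1(s)$ in the first term and by $v_2(s)$ in the second. The integrand becomes $f(v_1,Y_1)-f(v_2,Y_2)$. The errors add up to at most $Ch\beta((r,t))+C(E(t)-E(r))$.

The sum of the left-hand sides differs from $H_{n-1}(t)-H(r)$ by at most
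\[
\sum_{k=1}^{n-1}|H_k(s_k)-H_{k-1}(s_k)|\le C\sum_{k=1}^{n-1}D(s_k)\,\beta((s_{k-1},s_k]).
\]
As $h\to0$, the last sum tends to $\int_{(r,t)}D\,d\beta$, because $D$ is continuous. Also $H_{n-1}(t)\to H(t^-)$.
\end{proof}

For $f=1$, both $|H(s)|$ and $|H(s^-)|$ are comparable to $D(s)$. Applying the lemma first with $f=1$ and then with $f=p$, we find that
\[
u(t):=D(t)+\Big|\int_r^t[p(v_1,Y_1)-p(v_2,Y_2)]\,ds\Big|\le C_0\Big(D(r)+E(t)+\int_{(r,t)}u\,d\beta\Big)
\]
with a constant $C_0\ge1$ of type $C$. Define $K$ and $Q$ by
\begin{equation}
\label{eq_Q}
K(t):=e^{C_0\beta([0,t))},\qquad Q(t)=E(t)+C_0\int_{[0,t)}Q\,d\beta,
\end{equation}
where $Q$ is given by the Neumann series. By Proposition \ref{Prop_G1}, $Q$ is nondecreasing, $E\le Q\le KE$, and
\begin{equation}
\label{eq_free}
D(t)+\Big|\int_r^t[p(v_1,Y_1)-p(v_2,Y_2)]\,ds\Big|\le C_0\big(K(t)D(r)+Q(t)\big).
\end{equation}

\begin{corollary}
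\label{Cor_flow}
For a given signal $v$, a free characteristic is determined on $[0,\infty)$ by its value at one time, and depends on that value in a bi-Lipschitz way. Fix $i$, and let $Y_r$ be the free characteristic with $Y_r(r)=x_i$. For $t>0$ the map $r\mapsto Y_r(t)$ is decreasing and bi-Lipschitz on $[0,t]$. Its inverse $R_t$ satisfies
\[
\esslim_{x\to x_i^+}\,g(v(t^-),x)\,|R_t'(x)|=1.
\]
\end{corollary}

\begin{proof}
In this proof constants may depend on $v$. Take $v_1=v_2=v$ and $f=1$ in Lemma \ref{Lem_H}. Proposition \ref{Prop_G1}, used forward and backward in time, shows that $D(t)$ and $D(r)$ are comparable. This proves the first assertion. The second follows because $Y_{r'}(r)-x_i$ is comparable to $r-r'$ for $r'<r$.

For the pair $Y_{r'},Y_r$ with $r'<r<t$ we have
\[
H(r)=\int_{r'}^r\frac{g(v(s),Y_{r'}(s))}{g(v(r),Y_{r'}(s))}\,ds=(r-r')\big(1+O(\beta((r',r]))\big).
\]
Since $D=O(r-r')$, Lemma \ref{Lem_H} gives
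\[
\int_{Y_r(t)}^{Y_{r'}(t)}\frac{dz}{g(v(t^-),z)}=(r-r')\big(1+O(\beta((r',t)))\big).
\]
We have $\beta((r',t))\to0$ as $r'\uparrow t$. The Lebesgue differentiation theorem now yields the last assertion.
\end{proof}

\subsection{Superposition principle}

Fix a signal $v$. A \emph{trajectory} is a Lipschitz solution of $\dot\gamma=g(v,\gamma)\one_{x\ne x_i}(\gamma)$ with $\gamma(0)\in[x_0,x_N]$. It follows free characteristics between the discrete states, may wait at each of them, and never leaves $x_N$. Its \emph{weight} is
\[
W(t):=\exp\int_0^tp(v(s),\gamma(s))\,ds\le e^{Pt}.
\]

Let $\Pi$ be a Poisson point process of unit intensity on $(0,\infty)\times(0,\bar c)$, where $\bar c:=1+\max_i\sup c_i$. Denote its law by $\mathbb P$ and the expectation by $\mathbb E$. Put $c(v,x):=c_i(v)$ if $x=x_i$, and $c(v,x):=0$ if $x$ is not a discrete state.

Let $X(y,\cdot)$ be the trajectory which starts at $y$ and leaves a discrete state at time $s$ exactly when $\Pi$ contains a point $(s,z)$ with $z<c(v(s),X(y,s))$. Let $W(y,\cdot)$ be its weight. Both processes are continuous and adapted, hence predictable. We shall use the compensation formula
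\begin{equation}
\label{eq_comp}
\mathbb E\sum_{(s,z)\in\Pi}h(s,z)=\mathbb E\iint h(s,z)\,ds\,dz\qquad\text{for predictable }h\ge0.
\end{equation}

\begin{proposition}[Superposition principle]
\label{Prop_super}
Let $v$ be a signal and $\mu_0\in\mathcal M$. There is exactly one $\mu\in C([0,T],(\mathcal M,\rho_F))$ which satisfies conditions i)--iii) of Definition \ref{Def_sol} on $[0,T)$ with this prescribed $v$. It is given by
\begin{equation}
\label{eq_super}
\int\phi\,d\mu(t)=\int\mathbb E\big[W(y,t)\,\phi(X(y,t))\big]\,d\mu_0(y)
\end{equation}
for bounded Borel $\phi$, and it is Lipschitz in time with respect to $\MT$.
\end{proposition}

\begin{proof}
\textbf{Step 1} (condition i)). Let $\eta$ be a measure on trajectories whose image under $\gamma\mapsto\gamma(0)$ is $\mu_0$. By the chain rule, the formula
\begin{equation}
\label{eq_eta}
\int\phi\,d\mu(t)=\int W(t)\phi(\gamma(t))\,d\eta(\gamma)
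\end{equation}
defines a $\rho_F$-continuous curve satisfying i).

For the converse we use \cite[Theorem 1.1]{BCF}; see also the earlier work \cite{Maniglia}. We need the following special case. Let $\mu$ be a nonnegative, narrowly continuous solution of $\partial_t\mu+\partial_x(b\mu)=a\mu$ on a compact interval, where $a,b$ are bounded Borel functions of $(t,x)$ and $b$ vanishes near the endpoints. Then $\mu(t)=\int h(t)\delta_{\gamma(t)}\,d\sigma(\gamma,h)$ for all $t$, where $\sigma$ is a nonnegative measure concentrated on solutions of $\dot h=a(t,\gamma)h$ and, on $\{h>0\}$, of $\dot\gamma=b(t,\gamma)$.

We apply this on $[x_0-1,x_N+1]$. Then $h(t)=h(0)W(t)$, so \eqref{eq_eta} holds with $\eta$ the image of $h(0)\sigma$.

\medskip\noindent\textbf{Step 2} (conditions ii) and iii)). Let $\mu$ be given by \eqref{eq_eta}. Let $F_i$ be the distribution under $\eta$ of the time of arrival at $x_i$ from the left. Let $J_i$ be the distribution of the time of departure from $x_i$. In both cases a trajectory is counted with its weight at that time, and only times in $[0,T)$ are considered. Then
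\begin{equation}
\label{eq_balance}
m_i(t)=m_i(0)+F_i((0,t])-J_i([0,t))+\int_0^tp(v(s),x_i)m_i(s)\,ds,
\end{equation}
because this identity holds for each single trajectory. In particular, $m_i$ has bounded variation. Clearly $F_0=0$ and $J_N=0$. We claim that ii) and iii) together are equivalent to
\begin{equation}
\label{eq_J}
J_i(dt)=c_i(v(t))m_i(t)\,dt,\qquad i=0,\dots,N-1.
\end{equation}

By \eqref{eq_balance}, condition iii) says that $J_i(\{0\})=0$. On $(x_i,\min(Y_0(t),x_{i+1}))$, the measure $\mu(t)$ is the image under $r\mapsto Y_r(t)$ of
\[
\exp\Big(\int_r^tp(v,Y_r)\,ds\Big)J_i(dr).
\]
By Corollary \ref{Cor_flow}, the absolute continuity in ii) holds if and only if $J_i$ has a density $j$ on $(0,T)$. For the direct implication, note that $\varepsilon$ does not depend on $t>t^*$, so $J_i$ is absolutely continuous on intervals $(t-\varepsilon',t)$ which cover $(t^*,T)$.

In that case the density of $\mu(t)$ just to the right of $x_i$ is $j(R_t(x))|R_t'(x)|(1+o(1))$. By Corollary \ref{Cor_flow}, at continuity points $t$ of $v$ the limit relation in ii) is equivalent to
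\[
\esslim_{r\uparrow t}j(r)=c_i(v(t))m_i(t).
\]
If this holds for a.e. $t$, then \eqref{eq_J} follows by considering Lebesgue points of $j$. Conversely, \eqref{eq_J} implies it for a.e. $t$, because $c_i(v)m_i$ has bounded variation. This proves the claim.

\medskip\noindent\textbf{Step 3} (conclusion). Given $F_i$, equations \eqref{eq_balance} and \eqref{eq_J} determine $m_i$ and $J_i$. By uniqueness of free characteristics, $J_i$ and $\mu_0$ determine both $F_{i+1}$ and $\mu(t)$ on $(x_i,x_{i+1})$. Since $F_0=0$, uniqueness follows by induction.

The curve \eqref{eq_super} has the form \eqref{eq_eta}, and it satisfies \eqref{eq_J} by \eqref{eq_comp}. Finally, outside an event of probability at most $\bar c(t-s)$, the process $\Pi$ has no point with time in $[s,t]$. Then $X$ remains in one set $I_i$, so
\[
|W(t)\psi(X(t))-W(s)\psi(X(s))|\le Ce^{PT}(t-s)\qquad\text{for }\psi\in B_{MT}.
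\]
This gives the Lipschitz continuity.
\end{proof}

\subsection{Coupling of two solutions}

Let $v_1,v_2$ be signals, and let $\mu_j$ be given by \eqref{eq_super} with the signal $v_j$ and with $TV(\mu_j(0))\le M$. Write
\[
\rho(t):=\MT(\mu_1(t),\mu_2(t)),\qquad\rho_0:=\rho(0),\qquad n_j(t):=\mu_j(t)(\{x_N\}).
\]
By Proposition \ref{Prop_super}, solutions of the nonlinear problem on $[0,T)$ correspond to the case $n_j=v_j$ on $[0,T)$.

Let $\pi$ be the coupling of the initial data from Proposition \ref{Prop_coupling}. The measure $\Xi:=\pi\otimes\mathbb P$ has mass at most $M$. Let $X_j$ and $W_j$ be the trajectory and the weight for the signal $v_j$ and the starting point $y_j$. We use the same $\Pi$ for $j=1,2$. This is a standard way of coupling point processes, see e.g. \cite{BM}. Put
\[
\Delta(t):=K(t)|y_1-y_2|+Q(t),\qquad\text{so that}\qquad\int\Delta(t)\,d\Xi\le CK(t)\rho_0+MQ(t).
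\]
The function $\Delta$ is nondecreasing and does not depend on $\Pi$.

Let $\zeta\in(0,\infty]$ be the first time at which exactly one of the two trajectories leaves a discrete state. For $t\le\zeta$, the points $X_1(t)$ and $X_2(t)$ lie in the same set $I_i$. Put $Z(t):=\Xi(\zeta\le t)$, which vanishes for $t\le0$. By \eqref{eq_comp}, for every Borel $\phi\ge0$,
\begin{equation}
\label{eq_zeta}
\mathbb E\big[\phi(\zeta)\one_{\zeta<\infty}\big]=\mathbb E\int_0^\infty\phi\,\kappa\,ds,\qquad
\kappa(s):=\one_{s\le\zeta}\,\big|c(v_1(s),X_1(s))-c(v_2(s),X_2(s))\big|.
\end{equation}

For $i\ge1$ we say that the pair \emph{enters $I_i$ together} if $y_1,y_2\in I_i$, or if both trajectories leave $x_{i-1}$ at a common time smaller than $\zeta$. In that case let $a_i\le b_i$ be the times at which the first and the second of them reach $x_i$. Otherwise put $a_i=b_i=\infty$. Define a measure $\alpha$ on $[0,\infty)$ by $\alpha(B):=\sum_i\Xi(a_i\in B)$. Its mass is at most $NM$.

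\begin{lemma}
\label{Lem_pair}
The following estimates hold:
\begin{align}
b_i-a_i&\le C\Delta(a_i)&&\text{if }a_i<\infty,\label{eq_P1}\\
|X_1(t)-X_2(t)|+|\log W_1(t)-\log W_2(t)|&\le C\Delta(t)&&\text{if }t\le\zeta,\label{eq_P2}\\
\int_0^t\kappa\,ds&\le C\Delta(t),\label{eq_P3}\\
Z(t)&\le C\big(K(t)\rho_0+MQ(t)\big).\label{eq_Z1}
\end{align}
If $|c_i(v)-c_i(w)|\le L_c\,d_\theta(v,w)$ for all $i$, then also
\begin{equation}
\label{eq_Z2}
Z(t)\le ML_cQ(t)+CK(t)\rho_0+C\int_{[0,t)}Q\,d\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Suppose the pair enters $I_i$ together at time $r$. At that time the distance between the trajectories is $|y_1-y_2|$ or $0$. Until $a_i$ both follow free characteristics. By \eqref{eq_free}, for $r\le t\le a_i$, their distance and the change of $\log W_1-\log W_2$ since time $r$ are at most $C_0\Delta(t)$. After $a_i$ the second trajectory approaches $x_i$ with speed at least $\underline g$. This gives \eqref{eq_P1}.

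On $[a_i,\min(b_i,\zeta)]$ the first trajectory stays at $x_i$. So the distance decreases, and $\log W_1-\log W_2$ changes by at most $2\sup|p|\,(b_i-a_i)$. While both trajectories are at the same discrete state, the distance is zero, and $\log W_1-\log W_2$ changes at a rate of at most $L\,d_\theta(v_1,v_2)$. Summing over $i$ and using $E\le\Delta$, we obtain \eqref{eq_P2}.

Similarly, $\kappa=0$ while both trajectories move, $\kappa\le L_cd_\theta(v_1,v_2)$ while both wait, and $\kappa\le\bar c$ on the intervals $[a_i,b_i)$. Therefore
\[
\int_0^t\kappa\,ds\le L_cE(t)+C\sum_i\one_{a_i<t}\,\Delta(a_i).
\]
Integrating against $\Xi$ and using \eqref{eq_zeta}, we get \eqref{eq_Z2}. The choice $L_c=L$ gives \eqref{eq_P3} and \eqref{eq_Z1}.
\end{proof}

\subsection{Nonlinear estimate}

Let $\chi:=0$ if $p\equiv0$, and $\chi:=1$ otherwise.

\begin{lemma}
\label{Lem_point}
For $0\le t<T$,
\begin{equation}
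\label{eq_point}
|n_1(t)-n_2(t)|\le Ce^{Pt}K(t)\rho_0+e^{Pt}Z(t-\tau)+C\chi\,(n_1(t)+n_2(t))\,Q(t)+\Theta_1(t)+\Theta_2(t),
\end{equation}
where
\[
\Theta_j(t):=\int\one_{\{a_N\le t<b_N,\ X_j(a_N)=x_N\}}W_j(t)\,d\Xi.
\]
\end{lemma}

\begin{proof}
The unmatched parts $\mu_j(0)-\pi_j$ contribute at most $e^{Pt}\rho_0$. It remains to integrate
\[
\big|W_1(t)\one_{X_1(t)=x_N}-W_2(t)\one_{X_2(t)=x_N}\big|\le e^{Pt}
\]
against $\Xi$.

Suppose that the pair does not enter $I_N$ together, and that $X_j(t)=x_N$ for some $j$. Then $X_j$ left $x_{N-1}$ at a time $r\le t-\tau$, and $\zeta\le r$. Such pairs contribute at most $e^{Pt}Z(t-\tau)$.

If the pair enters $I_N$ together, then $\zeta=\infty$. The integrand vanishes for $t<a_N$. Pairs with $a_N\le t<b_N$ contribute $\Theta_1(t)+\Theta_2(t)$. For $t\ge b_N$, estimate \eqref{eq_P2} bounds the integrand by $C\chi(W_1+W_2)\Delta(t)$. To finish, use $W_j\le e^{Pt}$ for the first summand of $\Delta$, and $\int_{\{b_N\le t\}}W_j(t)\,d\Xi\le n_j(t)$ for the second.
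\end{proof}

\begin{proposition}[Nonlinear Estimate]
\label{Prop_nonlin}
Assume that $n_j=v_j$ on $[0,T)$, and put
\[
\Phi(t):=\omega(Me^{Pt})+\chi\int_0^t(1+Me^{Ps})^{1-\theta}ds.
\]
Then $K(t)\le e^{C\Phi(t)}$, and there is a measure $\nu\ge0$ with $\nu([0,t))\le C\Phi(t)$ such that
\begin{equation}
\label{eq_nonlin}
Q(t)\le C(1+t)e^{Pt}K(t)\rho_0+\int_{[0,t)}Q\,d\nu+\int_0^te^{Ps}Z(s-\tau)\,ds,\qquad0\le t<T.
\end{equation}
\end{proposition}

\begin{proof}
Let $F^j$ be the arrival measure $F_N$ of $\mu_j$, and put $\varphi_j:=(1+v_j)^{-\theta}F^j$. If $a_N<\infty$, then $b_N-a_N\le\bar\tau:=(x_N-x_0)/\underline g$. Since no trajectory leaves $x_N$, for $a_N\le s<\min(b_N,T)$ we have
\[
W_j(s)\le CW_j(a_N),\qquad v_j(s)\ge e^{-\bar\tau\sup|p|}v_j(a_N).
\]
By the Fubini theorem and \eqref{eq_P1},
\begin{align*}
\int_0^t\frac{\Theta_j(s)\,ds}{(1+v_j(s))^\theta}
&\le C\int\one_{\{a_N<t,\ X_j(a_N)=x_N\}}\frac{W_j(a_N)\,\Delta(a_N)}{(1+v_j(a_N))^\theta}\,d\Xi\\
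&\le Ce^{Pt}K(t)\rho_0+C\int_{[0,t)}Q\,d\varphi_j.
\end{align*}
The last step uses $\pi_j\le\mu_j(0)$, $Q(0)=0$, and the fact that on this event a positive $a_N$ is the arrival time of $X_j$.

Now divide \eqref{eq_point} by $(1+\max(v_1,v_2))^\theta$ and integrate in time. This bounds $E(t)$. Inserting the bound into \eqref{eq_Q}, we obtain \eqref{eq_nonlin} with
\[
\nu:=C\big(\beta+\varphi_1+\varphi_2+\chi(1+Me^{Ps})^{1-\theta}ds\big).
\]

It remains to estimate $\beta$ and $\varphi_j$. By \eqref{eq_balance} and the chain rule for functions of bounded variation,
\[
d(\omega\circ v_j)=\hat\omega_jF^j+\frac{p(v_j,x_N)\,v_j}{(1+v_j)^\theta}\,ds,\qquad
\hat\omega_j(s):=\int_0^1\omega'\big((1-z)v_j(s^-)+zv_j(s)\big)\,dz.
\]
The second term has variation at most $C\Phi(t)$ on $[0,t)$, and $0\le\omega(v_j)\le\Phi(t)$ there. Hence the nonnegative measure $\hat\omega_jF^j$ has mass at most $C\Phi(t)$ on $[0,t)$, and so has $\beta$. Finally, $v_j$ jumps only upwards and $\omega'$ is nonincreasing. Thus $\hat\omega_j\ge(1+v_j)^{-\theta}$, that is, $\varphi_j\le\hat\omega_jF^j$.
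\end{proof}

\subsection{Linear estimate}

\begin{proposition}[Linear Estimate]
\label{Prop_lin}
For $0\le t<T$,
\begin{equation}
\label{eq_lin}
\rho(t)\le Ce^{Pt}\big(K(t)\rho_0+MQ(t)\big).
\end{equation}
\end{proposition}

\begin{proof}
For $\psi\in B_{MT}$, formula \eqref{eq_super} and Proposition \ref{Prop_coupling} give
\begin{equation}
\label{eq_lin0}
\int\psi\,d(\mu_1(t)-\mu_2(t))\le e^{Pt}\rho_0+\int\big|W_1(t)\psi(X_1(t))-W_2(t)\psi(X_2(t))\big|\,d\Xi.
\end{equation}
If $t\le\zeta$, both trajectories are in the same $I_i$, and the integrand is at most $Ce^{Pt}\Delta(t)$ by \eqref{eq_P2}. The remaining pairs contribute at most $2e^{Pt}Z(t)$, and \eqref{eq_Z1} applies.
\end{proof}

\subsection{Stability estimate for large times}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
By Proposition \ref{Prop_super}, the preceding estimates apply with $n_j=v_j$ on $[0,T)$. In cases (c)--(e) we take $\theta=0$, which is allowed because $d_\theta\le d_0$.

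\medskip\noindent\textbf{Cases (a)--(c).} Inserting \eqref{eq_Z1} into \eqref{eq_nonlin} gives
\[
Q(t)\le A(t)+\int_{[0,t)}Q\,d\nu+\int_0^t\one_{s>\tau}Be^{Ps}Q(s-\tau)\,ds,
\]
where $A(t):=C(1+t)e^{Pt+C\Phi(t)}\rho_0$ and $B:=CM\ge1$. Suppose that $k\ge0$ is continuous and
\begin{equation}
\label{eq_k}
k(t)\exp\int_{t-\tau}^tk\,ds\ge Be^{Pt}\qquad\text{for }t\ge\tau.
\end{equation}
Apply Proposition \ref{Prop_G2} with $\Psi(t)=\exp\int_0^tk\,ds$, and then \eqref{eq_lin}. We obtain \eqref{eq_main} with
\[
\log\Lambda(t)=\int_0^tk\,ds+C\big(1+t+\log M+\Phi(t)\big).
\]

The function $k(s)=1+\tau^{-1}(\log B+P(s+\tau))$ satisfies \eqref{eq_k}. In case (a), both $\Phi(t)$ and $(1+t+\log M)^2$ are at most $C(Me^{Pt})^{1-\theta}$. In case (c), all terms are at most $CM(1+t)$. This proves (a) and (c).

In case (b) we have $\Phi(t)\le C'(1+t)$. Take $k(s)=k_0+\tau^{-1}(Ps-\log(1+s))$. For large $k_0$,
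\[
k(t)\ge\frac{P}{2\tau}(1+t),\qquad\int_{t-\tau}^tk\,ds\ge k_0\tau+P(t-\tau)-\log(1+t).
\]
So \eqref{eq_k} holds for a constant $k_0$ of type $C'$. Integration of $k$ gives (b).

\medskip\noindent\textbf{Case (d).} Now $\Phi\equiv M$. Hence $K\le C'$, and $\nu':=\nu+\alpha$ has mass at most $C'$. Let
\[
\mathcal Du(t):=ML_c\int_0^{(t-\tau)_+}u\,ds,\qquad h(t):=(1+t)\one_{t>0}.
\]
Inserting \eqref{eq_Z2} into \eqref{eq_nonlin} gives
\[
Q(t)\le\mathcal DQ(t)+C'\rho_0h(t)+C\int_{[0,t)}h(t-s)Q(s)\,d\nu'(s).
\]
Put $b:=1/(ML_c)$, $a:=1+\tau+b$ and $u(t):=ae^{\lambda t}-b>0$. By the equation for $\lambda$,
\[
\mathcal Du(t)=a(e^{\lambda t}-e^{\lambda\tau})_+-(t-\tau)_+.
\]
Hence $h+\mathcal Du\le1+\tau+a(e^{\lambda t}-1)=u$, and therefore $\sum_{n\ge0}\mathcal D^nh\le ae^{\lambda t}$. The operator $\mathcal D$ is positive, commutes with shifts to the right, and is nilpotent on $[0,T)$. Iterating the inequality for $Q$, we get
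\[
Q(t)\le C'\rho_0e^{\lambda t}+C'\int_{[0,t)}e^{\lambda(t-s)}Q(s)\,d\nu'(s).
\]
Proposition \ref{Prop_G1}, applied to $e^{-\lambda t}Q(t)$, gives $Q(t)\le C'e^{\lambda t}\rho_0$. We conclude by \eqref{eq_lin}.

\medskip\noindent\textbf{Case (e).} Let $S$ be the first time at which both trajectories are at $x_N$. Call a time interval of length $1+\bar\tau$ good if, during its first unit of time, $\Pi$ has a point with $z<\underline c$. During a good interval every trajectory which is not yet at $x_N$ reaches a new discrete state. Disjoint intervals are good independently, each with probability $1-e^{-\underline c}$, and $N$ good intervals bring every trajectory to $x_N$. Hence, for some $\lambda_0=1/C'$ and all $y_1,y_2$,
\[
\mathbb P(S>t)\le C'e^{-2\lambda_0t},\qquad\mathbb Ee^{\lambda_0S}\le C',\qquad
\mathbb P(\zeta\le t<S)\le C'\,\mathbb E\big[\one_{\zeta\le t}e^{-\lambda_0(t-\zeta)}\big].
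\]
The last bound uses the strong Markov property of $\Pi$ at time $\zeta$. Since $\kappa(s)=0$ for $s\ge S$, formulas \eqref{eq_zeta} and \eqref{eq_P3} give
\[
Z^*(t):=\Xi(\zeta\le t<S)\le C'e^{-\lambda_0t}\int e^{\lambda_0S}\Delta(t)\,d\Xi\le C'e^{-\lambda_0t}(\rho_0+Q(t)).
\]

All weights equal $1$, so pairs with $S\le t$ contribute neither to $n_1(t)-n_2(t)$ nor to the integral in \eqref{eq_lin0}. We may therefore replace $Z(\cdot-\tau)$ by $Z^*$ in \eqref{eq_point} and \eqref{eq_nonlin}. This yields
\[
Q(t)\le C'(1+t)\rho_0+\int_{[0,t)}Q\,\big(d\nu+C'e^{-\lambda_0s}ds\big).
\]
By Proposition \ref{Prop_G1}, $Q(t)\le C'(1+t)\rho_0$. Now \eqref{eq_lin0} gives
\[
\rho(t)\le\rho_0+2Z^*(t)+C\int\one_{S>t}\,\Delta(t)\,d\Xi\le\big(1+C'(1+t)e^{-\lambda_0t}\big)\rho_0,
\]
which implies (e).
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{Thm_exist}]
Take $\theta=0$, fix $T$, and let $M:=\max(1,TV(\mu_0))$ and $R:=Me^{PT}$. Let $\mathcal K\subset L^1(0,T)$ consist of the functions with values in $[0,R]$ and essential variation at most $R(1+2T\sup|p|)$. This set is convex, and it is compact by Helly's theorem. We identify its elements with signals, which have a common bound $\underline g$.

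For $v\in\mathcal K$ let $\Gamma v(t):=\mu(t)(\{x_N\})$, with $\mu$ given by \eqref{eq_super}. Then $0\le\Gamma v\le R$. By \eqref{eq_balance} we have $F_N((0,T))\le R+RT\sup|p|$, and so $\Gamma v\in\mathcal K$.

For $v_1,v_2\in\mathcal K$, integrate \eqref{eq_point} with $\rho_0=0$, and use \eqref{eq_P1} and \eqref{eq_Z1}. This gives
\[
\|\Gamma v_1-\Gamma v_2\|_{L^1}\le CR(1+T)Q(T)\le CR(1+T)K(T)\|v_1-v_2\|_{L^1}.
\]
Thus $\Gamma$ is continuous. By the Schauder theorem it has a fixed point $v$, and $\Gamma v=v$ everywhere on $[0,T)$ by right-continuity. Proposition \ref{Prop_super} provides a solution on $[0,T)$ with the stated regularity and mass bound.

The proof of Theorem \ref{Thm_main} uses only formula \eqref{eq_super} and the identity $n_j=v_j$ on $[0,T)$. It therefore gives uniqueness, and shows that the solutions constructed for different $T$ agree. Finally, in condition ii) one can take $\varepsilon=\min(Y_0(t^*),x_{i+1})-x_i$, which does not depend on $T$.
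\end{proof}

\section{Optimality of the estimates}
\label{Sec_opt}

The three examples below prove Theorem \ref{Thm_opt}. We take $N=1$, $x_0=0$, $x_1=\tau$ and $g\equiv1$. The equations for the masses at $x_0$ and $x_1$ come from \eqref{eq_balance} and \eqref{eq_J}.

\begin{example}[Case (a)]
\label{Ex_double}
It suffices to treat $P=1$, since multiplying $g$, $c_0$ and $p$ by a constant rescales time. We construct a population which grows exponentially and then stalls at a strongly repelling level.

For $k\ge k_0$ let $V_k:=2^k$ and $\ell_k:=V_k^\theta$. Since $\theta<1$, we can choose $k_0$ so large that
\begin{equation}
\label{eq_k0}
\ell_k\le V_k/4\quad(k\ge k_0),\qquad\sum_{k\ge k_0}\frac{4\ell_k}{V_k}\log(1+4V_k^2)<\log2.
\end{equation}
Let $\sigma(v):=|v-V_k|/\ell_k$ on the disjoint intervals $[V_k-\ell_k,V_k+\ell_k]$, and $\sigma:=1$ elsewhere on $\R$. Define
\[
c_0\equiv1,\qquad p(v,x)=p_1(v)\one_{\{\tau\}}(x),\qquad p_1(v):=\sigma(v)-\frac1{4\max(v,1)^2},\qquad f(v):=vp_1(v).
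\]
Then $P=1$ and $|p_1'(v)|\le C(1+v)^{-\theta}$ for $v\ge0$, so Assumptions \ref{Ass} hold.

For $t_0\ge0$, the initial datum
\[
e^{-t_0}\big(e^{-\tau}\delta_0+e^{x-\tau}\one_{(0,\tau)}(x)\,dx\big)+v_0\delta_\tau
\]
has mass $e^{-t_0}+v_0$ and produces the inflow $e^{-t_0-t}$ into $x_1$. The mass at $x_1$ at time $t$ is thus $v(t_0+t)$, where $v(t_0)=v_0$ and
\begin{equation}
\label{eq_ode}
\dot v(s)=f(v(s))+e^{-s}.
\end{equation}
A change of $v_0$ affects only the atom at $x_1$. Consequently, if $e^{-t_0}+v_0<M$, then $\Lambda_*(t,M)\ge\partial v(t_0+t)/\partial v_0$ whenever this derivative exists.

\medskip\noindent\textbf{Step 1} (a solution which passes all levels). Let $\bar v$ solve \eqref{eq_ode} with $\bar v(0)=1$. Since $p_1\le1$, we have $\bar v(s)\le\frac32e^s$. As long as $\bar v(s)\ge e^s/2$, we have $\dot{\bar v}\ge\bar v\sigma(\bar v)+1/(4\bar v)$, and hence
\[
s\le\int_1^{\bar v(s)}\frac{dv}{v\sigma(v)+1/(4v)}\le\log\bar v(s)+\sum_{k\ge k_0}2\int_0^{\ell_k}\frac{dz}{V_kz/(2\ell_k)+1/(8V_k)}.
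\]
The last sum equals the sum in \eqref{eq_k0}, so $\bar v(s)>e^s/2$. By continuity, this inequality holds for all $s\ge0$.

\medskip\noindent\textbf{Step 2} (a solution which stalls). Fix $k\ge k_0$, and write $V=V_k$, $\ell=\ell_k$ and $s_k:=\log(4V)$. On $[V,V+\ell]$ the function $f$ is smooth, with $V^{1-\theta}\le f'\le2V$. For $s\ge s_k$,
\[
f(V)+e^{-s}\le0<f(V+\ell)+e^{-s}.
\]
So for these times the backward flow of \eqref{eq_ode} preserves $[V,V+\ell]$. By compactness, some solution $v^*$ stays in this interval for all $s\ge s_k$. Its derivative $w$ is bounded there and solves $\dot w=f'(v^*)w-e^{-s}$. Therefore
\[
w(s)=\int_s^\infty\exp\Big(-r-\int_s^rf'(v^*)\Big)dr\ge\frac{e^{-s}}{3V}\qquad(s\ge s_k).
\]
In particular $w(s_k)\ge1/(12V^2)$.

Continue $v^*$ backward to $s=0$. Locally $\dot w\le C|w|$, so if $w$ were nonpositive at some time, it would remain so. Thus $w>0$ on $[0,\infty)$. Moreover, $v^*(s_k)<2V<\bar v(s_k)$, and hence $v^*<\bar v$ on $[0,\infty)$.

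\medskip\noindent\textbf{Step 3} (amplification). Let $M\ge2$, and choose $k$ with $Me^{t-1}/24<V\le Me^{t-1}/12$. For $t\ge t_*$, with $t_*$ independent of $M$, we have $k\ge k_0$ and $V\ge M/2$. Since $v^*(0)<1$, there is $t_0\in(0,s_k]$ with $v^*(t_0)=M/2=:v_0$. The corresponding initial mass is smaller than $M$. From $M/2\le\frac32e^{t_0}$ we get
\[
s_k-t_0\le\log(12V/M)\le t-1.
\]

Being strictly increasing, $v^*$ meets the corners of $f$ only finitely many times. By dominated convergence in the difference quotients,
\[
\xi(s):=\frac{\partial v(s)}{\partial v_0}=\exp\int_{t_0}^sf'(v^*)\,dr.
\]
We have $(w/\xi)'=-e^{-s}/\xi<0$ and $w(t_0)\le M\le2V$. Hence $\xi(s_k)\ge w(s_k)/w(t_0)\ge1/(24V^3)$. After time $s_k$, the function $\log\xi$ grows at a rate of at least $V^{1-\theta}$. We conclude that
\[
\Lambda_*(t,M)\ge\xi(t_0+t)\ge\frac{\exp(V^{1-\theta})}{24V^3}\ge\exp\big(c(Me^t)^{1-\theta}\big),
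\]
after enlarging $t_*$ if necessary.
\end{example}

\begin{example}[Cases (b) and (d)]
\label{Ex_delay}
Let $c_0(v)=L_c\min(|v|,1)$ and $p=P\one_{\{0\}}$ with $P\ge0$. Assumptions \ref{Ass} hold with $\theta=1$. Take $\mu^\varepsilon(0)=(M-\varepsilon)\delta_0+\varepsilon\delta_\tau$. Then $\mu^0(t)=Me^{Pt}\delta_0$. The masses $m^\varepsilon$ at $x_0$ and $v^\varepsilon$ at $x_1$ satisfy $v^\varepsilon=\varepsilon$ on $[0,\tau]$ and
\[
\dot m^\varepsilon=(P-c_0(v^\varepsilon))m^\varepsilon,\qquad\dot v^\varepsilon(t)=c_0(v^\varepsilon(t-\tau))\,m^\varepsilon(t-\tau)\quad(t>\tau).
\]
By induction over intervals of length $\tau$, we have $v^\varepsilon/\varepsilon\to u$ locally uniformly as $\varepsilon\to0$, where
\[
u=1\ \text{ on }[0,\tau],\qquad\dot u(t)=ML_ce^{P(t-\tau)}u(t-\tau)\quad(t>\tau).
\]
The initial distance between $\mu^\varepsilon$ and $\mu^0$ is $2\varepsilon$. The test function $\one_{I_1}$ shows that their distance at time $t$ is at least $v^\varepsilon(t)$. Hence $\Lambda_*(t,M)\ge u(t)/2$.

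If $P=0$, then $e^{\lambda(t-\tau)}$ solves the same delay equation and is at most $1$ on $[0,\tau]$. So $u(t)\ge e^{\lambda(t-\tau)}$, which proves (d).

Let $P>0$. Since $u$ is nondecreasing, for $h>0$ and $s\ge\tau+h$,
\[
u(s)\ge hML_ce^{P(s-\tau-h)}u(s-\tau-h).
\]
Take $h=1/t$, and apply this inequality $n=\lfloor t/(\tau+h)\rfloor=t/\tau+O(1)$ times. We obtain
\[
\log u(t)\ge n\log\frac{ML_c}{t}+P\sum_{k=1}^n\big(t-k(\tau+h)\big)=\frac{Pt^2}{2\tau}-\frac{t\log t}{\tau}+O(t).
\]
Together with Theorem \ref{Thm_main}(b), this proves (b).
\end{example}

\begin{example}[Cases (c) and (e)]
Let $c_0=0$, $p(v,x)=-\operatorname{dist}(v,\mathbb Z)\one_{\{\tau\}}(x)$ and $n=\lfloor M\rfloor$. The measure $n\delta_\tau$ is stationary. The curve $(n-\varepsilon(t))\delta_\tau$ is a solution as long as $0\le\varepsilon\le1/2$ and $\dot\varepsilon=(n-\varepsilon)\varepsilon$. Letting $\varepsilon(0)\to0$, we get $\Lambda_*(t,M)\ge e^{nt}$.

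Finally, for any coefficients with $p\equiv0$, all nonnegative multiples of $\delta_{x_N}$ are stationary. Hence $\Lambda_*\ge1$.
\end{example}

\section*{Appendix. Gronwall-type inequalities}

Below, $\nu$ is a finite nonnegative measure on $[0,T)$. The functions $u,A\ge0$ are bounded and Borel, and $A$ is nondecreasing. We write $\mathcal Bu(t):=\int_{[0,t)}u\,d\nu$. The first statement is classical.

\begin{proposition}
\label{Prop_G1}
If $u\le A+\mathcal Bu$, then $u(t)\le\sum_{n\ge0}\mathcal B^nA(t)\le A(t)e^{\nu([0,t))}$. The series is nondecreasing in $t$ and solves $U=A+\mathcal BU$.
\end{proposition}

\begin{proof}
By symmetry, $\mathcal B^n1(t)=\nu^{\otimes n}\{s_1<\dots<s_n<t\}\le\nu([0,t))^n/n!$. All claims follow by iteration.
\end{proof}

\begin{proposition}
\label{Prop_G2}
Let $b\ge0$ be bounded and Borel, and assume that
\[
u(t)\le A(t)+\mathcal Bu(t)+\int_0^t\one_{s>\tau}\,b(s)u(s-\tau)\,ds.
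\]
Let $\Psi\in C^1$ be nondecreasing, with $\Psi(0)=1$ and $\Psi'(s)\ge b(s)\Psi(s-\tau)$ for $s>\tau$. Then $u(t)\le A(t)e^{\nu([0,t))}\Psi(t)$.
\end{proposition}

\begin{proof}
To prove the bound at a given time, we may replace $A$ by its value at that time. So let $A$ be constant. The function $G(t):=e^{\nu([0,t))}$ is nondecreasing, and $dG\ge G\,d\nu$ because $e^x-1\ge x$. By the product rule,
\[
G(t)\Psi(t)=1+\int_{[0,t)}\Psi\,dG+\int_0^tG\Psi'\,ds\ge1+\mathcal B(G\Psi)(t)+\int_0^t\one_{s>\tau}\,b(s)(G\Psi)(s-\tau)\,ds.
\]
Hence $z(t):=\sup_{s\le t}\big(u(s)-AG(s)\Psi(s)\big)_+$ satisfies $z(t)\le\int_{[0,t)}z\,(d\nu+b\,ds)$. By Proposition \ref{Prop_G1}, $z=0$.
\end{proof}

\end{document}
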